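# A short proof of unique fully supported ergodicity for the Euler adic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric measure is ergodic for the Euler adic transformation, and it is the only fully supported ergodic invariant probability measure. We deduce both statements from one identity: on the Euler graph, the difference of neighbouring values of a harmonic function is again harmonic. Each statement then takes one paragraph. The proof uses no permutations, Eulerian numbers, couplings, martingales, ergodic theorem or boundary theory.

## 1. The theorem and its earlier proofs

The *Euler graph* has vertices $(a,b)$, where $a,b\ge1$ are integers. From $(a,b)$ there are
$$a\text{ edges to }(a,b+1)\qquad\text{and}\qquad b\text{ edges to }(a+1,b).$$
The *root* is $(1,1)$, and the *level* of $(a,b)$ is $a+b-2$. The vertex called $(n,k)$ in [FP] is our $(k+1,\,n-k+1)$.

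Let $X$ be the space of infinite edge paths from the root. For a finite path $p$ from the root, the *cylinder* $[p]$ is the set of paths in $X$ that begin with $p$. A vertex of level $n$ has $n+2$ outgoing edges, so there are $(n+1)!$ cylinders of length $n$. The *symmetric measure* $\eta$ gives each of them mass $1/(n+1)!$. A measure is *fully supported* if every cylinder has positive mass. Let $T$ be the adic transformation of $X$, whose definition is recalled in Section 2.

**Theorem** (Frick–Petersen [FP]). *The measure $\eta$ is ergodic for $T$, and it is the only fully supported ergodic $T$-invariant Borel probability measure on $X$.*

### Earlier proofs

- Bailey, Keane, Petersen and Salama [BKPS] proved ergodicity. They used a supermartingale and a variance estimate to show that two independent paths meet infinitely often.
- Frick and Petersen [FP] coded paths by permutations and compared the dominant terms of two path counts. They concluded with Vershik's limit formula for invariant measures and the ergodic decomposition.
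- Gnedin and Olshanski [GO] found all extreme nonnegative harmonic functions on the graph, a result that contains the Theorem. They computed limits of ratios of path counts in the coordinate directions by bucket sorting, and trapped the remaining limits by a monotone coupling of backward Markov chains. They concluded with Martin boundary theory and a law of large numbers for descents. Gnedin [G] extended the monotonicity method to generalized Eulerian triangles.
- Petersen and Varchenko [PV] used a closed formula for path counts, a two-dimensional induction and a bijection between large sets of paths. Strasser [S] treated generalizations of the Euler adic, also using closed formulas.
- Janvresse, Laurent and de la Rue [JLR] approached ergodicity through standardness of monotonic Markov filtrations.

The shortest earlier route to the whole Theorem that I know is the monotonicity argument of [GO, G]. Like [FP] and [PV], it first determines limits of ratios of path counts. It then invokes a general convergence theorem to identify the ergodic measures among those limits.

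### What is new

The contribution is a proof that needs neither of those two steps. It rests on the observation that the operator
$$DV(a,b)=V(a+1,b)-V(a,b+1)$$
commutes with the recursion satisfied by the masses of cylinders. To my knowledge this has not been used for the problem before.

The uniqueness argument follows a classical pattern from random walks on abelian groups [CD, DSW]: a minimal harmonic function is an eigenfunction of any commuting operator whose output it dominates. There the operators are translations. On the Euler graph neither unit translation commutes with the recursion, but their difference does.

The only outside results used to prove the Theorem are the extension theorem for measures and the Radon–Nikodym theorem. Section 2 gives the standard dictionary between measures and harmonic functions, and Section 3 is the proof. Section 4, which is not needed for the Theorem, shows that the same identity gives the further results of [FP], [PV] and [GO], including explicit error bounds for the limit theorem of [PV].

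## 2. Invariant measures and harmonic functions

Order the edges entering each vertex $(a,b)$ linearly, with those from $(a-1,b)$ before those from $(a,b-1)$. Order the paths from the root to a given vertex by comparing the last edges at which they differ. If $p$ is not the largest such path, let $p^+$ be the next one, and put
$$T(py)=p^+y$$
for every infinite continuation $y$ of $p$.

This defines a bijection $X\setminus X_{\max}\to X\setminus X_{\min}$, where $X_{\max}$ and $X_{\min}$ consist of the paths whose edges are all maximal or all minimal, respectively. Both sets are countably infinite: a maximal path is determined by the time, possibly infinite, at which it leaves the line $b=1$, and symmetrically for minimal paths. Extend $T$ to $X$ by a bijection $X_{\max}\to X_{\min}$. A particular one is fixed in [FP], but the choice will not matter.

For a real function $F$ on the vertices, put
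$$LF(a,b)=a\,F(a,b+1)+b\,F(a+1,b).$$
Thus $L^rF(v)$ is the sum, over all paths of length $r$ starting at $v$, of the value of $F$ at the endpoint. Call $V$ *harmonic* if $LV=V$. Say that a finite measure $\nu$ on $X$ *has weight function* $V$ if $\nu[p]=V(v)$ whenever $p$ ends at $v$.

**Lemma 1** (standard).

1. *Every finite $T$-invariant measure has a weight function, and this function is harmonic.*
2. *Every harmonic $V\ge0$ is the weight function of a unique finite measure. If that measure has no atoms, it is $T$-invariant.*

*Proof.* (1) Since $T[p]=[p^+]$, cylinders with the same endpoint have the same mass. Splitting $[p]$ according to the next edge gives $V=LV$.

(2) The equation $V=LV$ is the consistency condition of the extension theorem, so the measure $\nu$ exists and is unique. If $p$ is not maximal, then $T$ maps each subcylinder $[pq]$ onto $[p^+q]$, which has the same mass. Hence $\nu(TE)=\nu(E)$ for every Borel set $E\subset[p]$. Countably many such cylinders $[p]$ cover $X\setminus X_{\max}$, and the countable sets $X_{\max}$ and $X_{\min}$ are null if there are no atoms. ∎

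In particular, $\eta$ is $T$-invariant.

## 3. Proof of the Theorem

Recall that $DF(a,b)=F(a+1,b)-F(a,b+1)$.

**Lemma 2.** *We have $DL=LD$. In particular, if $V$ is harmonic then so is $DV$. If moreover $V\ge0$, then*
$$-\frac{V(a,b)}{a}\;\le\; DV(a,b)\;\le\;\frac{V(a,b)}{b}.\tag{1}$$

*Proof.* For any $F$,
$$\begin{aligned}
DLF(a,b)&=(a+1)F(a+1,b+1)+bF(a+2,b)\\
&\qquad-aF(a,b+2)-(b+1)F(a+1,b+1)\\
&=a\bigl[F(a+1,b+1)-F(a,b+2)\bigr]+b\bigl[F(a+2,b)-F(a+1,b+1)\bigr]\\
&=LDF(a,b).
\end{aligned}$$
If $V=LV\ge0$, then $0\le V(a+1,b)\le V(a,b)/b$ and $0\le V(a,b+1)\le V(a,b)/a$. Subtracting gives (1). ∎

The equation $DV=0$ says that $V$ is constant on each level. So for a measure $\nu$ with weight function $V$,
$$DV=0\quad\Longrightarrow\quad\nu=\nu(X)\,\eta.\tag{2}$$

**Ergodicity.** Let $E$ be an invariant Borel set, and let $V$ be the weight function of the invariant measure $\nu=\eta(E\cap\cdot\,)$. On level $n+1$ we have $0\le V\le 1/(n+2)!$, so on level $n$ we have $|DV|\le1/(n+2)!$. Fix a vertex $v$, and let $n$ exceed its level. Since $DV$ is harmonic, $DV(v)$ is the sum, over all paths from $v$ to level $n$, of the value of $DV$ at the endpoint. There are at most $(n+1)!$ such paths, so
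$$|DV(v)|\le\frac{(n+1)!}{(n+2)!}=\frac1{n+2}.$$
Letting $n\to\infty$ gives $DV=0$. By (2), $\nu=\eta(E)\,\eta$. Evaluating at $E$ gives $\eta(E)=\eta(E)^2$, so $\eta(E)$ is $0$ or $1$.

**Uniqueness.** Let $\mu$ be a fully supported ergodic invariant probability measure, with weight function $V>0$. It has no atoms: the orbit of an atom would be finite and of full measure, and a finite set cannot meet every cylinder. By Lemma 2, the function $V+DV$ is harmonic and
$$0\le V+DV\le 2V.$$
By Lemma 1 it is the weight function of a measure $\nu\le2\mu$, which has no atoms and is therefore invariant. The density $d\nu/d\mu$ is then $T$-invariant, hence constant by ergodicity. Thus $DV=\theta V$ for some constant $\theta$. Dividing (1) by $V(a,b)>0$ gives
$$-\frac1a\le\theta\le\frac1b\qquad\text{for all }a,b\ge1.$$
Hence $\theta=0$, and $\mu=\eta$ by (2). ∎

## 4. Further consequences of the identity

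The earlier proofs yield more than the Theorem. We now recover three of their further conclusions from Lemma 2.

### 4.1. Invariant measures not assumed ergodic

Write $(a_n(x),b_n(x))$ for the vertex of $x\in X$ at level $n$. Both coordinates are nondecreasing in $n$.

**Proposition 3** ([FP]). *If $\mu$ is a $T$-invariant probability measure under which $a_n$ and $b_n$ are almost surely unbounded, then $\mu=\eta$.*

*Proof.* Let $V$ be the weight function of $\mu$, and let $p$ be a path from the root to a vertex $v$. Expand $DV(v)$ over the paths from $v$ to level $n$, and apply (1) at each endpoint. This gives
$$|DV(v)|\le\int_{[p]}\frac{d\mu}{\min(a_n,b_n)}.$$
The right side tends to $0$ by dominated convergence. Now apply (2). ∎

### 4.2. Path counts

Solving the definitions of $LF$ and $DF$ for the two values of $F$ that they involve gives
$$\begin{aligned}
(a+b)\,F(a+1,b)&=LF(a,b)+a\,DF(a,b),\\
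(a+b)\,F(a,b+1)&=LF(a,b)-b\,DF(a,b).
\end{aligned}\tag{3}$$

**Proposition 4.** *Fix a vertex $(A,B)$, and let $N(a,b)$ be the number of paths from $(a,b)$ to $(A,B)$. For $a\le A$ and $b\le B$,*
$$\prod_{i=1}^{a-1}\Bigl(1-\frac iA\Bigr)\prod_{j=1}^{b-1}\Bigl(1-\frac jB\Bigr)
\le(a+b-1)!\,\frac{N(a,b)}{N(1,1)}\le
\prod_{i=1}^{a-1}\Bigl(1+\frac iB\Bigr)\prod_{j=1}^{b-1}\Bigl(1+\frac jA\Bigr).$$

For fixed $(a,b)$, it follows that $N(a,b)/N(1,1)\to1/(a+b-1)!$ as $A,B\to\infty$. This is the limit theorem of [GO, PV], here with error $O(1/A+1/B)$.

*Proof.* Let $\delta$ be the indicator function of $(A,B)$, so that $N=\sum_{r\ge0}L^r\delta$, a finite sum. The pair $(D\delta,L\delta)$ equals $(1,B)$ at $(A-1,B)$ and $(-1,A)$ at $(A,B-1)$, when these vertices exist. It vanishes elsewhere. Hence
$$-L\delta/A\le D\delta\le L\delta/B.$$
Apply the positive operator $L^r$, which commutes with $D$, and sum over $r$. We get $-LN/A\le DN\le LN/B$. Since $LN=N$ except at $(A,B)$, the identities (3) give, for $(a,b)\ne(A,B)$,
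$$\begin{aligned}
(1-a/A)\,N(a,b)&\le(a+b)\,N(a+1,b)\le(1+a/B)\,N(a,b),\\
(1-b/B)\,N(a,b)&\le(a+b)\,N(a,b+1)\le(1+b/A)\,N(a,b).
\end{aligned}$$
Multiply these bounds along any path from the root to the given vertex. All the factors that occur are positive. ∎

### 4.3. All extreme harmonic functions

Let $\mathcal H$ be the set of harmonic $V\ge0$ with $V(1,1)=1$. A nonnegative harmonic function is bounded by its value at the root. So $\mathcal H$ is convex and compact in the topology of pointwise convergence.

**Proposition 5** ([GO]). *The extreme points of $\mathcal H$ are exactly the functions*
$$V_\theta(a,b)=\frac1{(a+b-1)!}\prod_{i=1}^{a-1}(1+i\theta)\prod_{j=1}^{b-1}(1-j\theta),
\qquad\theta\in\Theta=\{0,\pm1,\pm\tfrac12,\pm\tfrac13,\dots\}.$$

*Proof.* By (3), for each real $\theta$ the function $V_\theta$ is the unique solution of
$$LV=V,\qquad DV=\theta V,\qquad V(1,1)=1.$$
It is nonnegative exactly when no negative factor occurs in either product before a zero factor, that is, when $\theta\in\Theta$.

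Suppose $V$ is extreme. By Lemma 2, $V$ is the average of the nonnegative harmonic functions $V+DV$ and $V-DV$, so both are multiples of $V$. Hence $DV=\theta V$ for some $\theta$, and $V=V_\theta$ with $\theta\in\Theta$.

Conversely, $\Theta$ is compact and $t\mapsto V_t$ is continuous. The mixtures $\sum_{t\in\Theta}c_tV_t$, with $c_t\ge0$ and $\sum c_t=1$, therefore form a compact convex subset of $\mathcal H$. It contains every extreme point, so it equals $\mathcal H$ by the Krein–Milman theorem. For such a mixture $V$ and any $\theta\in\Theta$,
$$\bigl((D-\theta)^2V\bigr)(1,1)=\sum_{t\in\Theta}c_t\,(t-\theta)^2.$$
The left side is thus a linear functional of $V$ that is nonnegative on $\mathcal H$ and vanishes there exactly at $V_\theta$. So $V_\theta$ is extreme. ∎

Gnedin and Olshanski noted that a single value on the first level distinguishes all the extreme functions. The proof above explains this: $V_\theta(2,1)=(1+\theta)/2$ determines the eigenvalue of $D$, and the eigenvalue determines the function.
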